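\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title{Localisation of weakly compact sets in ranges of vector measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

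\begin{document}
\maketitle

\begin{abstract}
Anantharaman and Diestel asked which Banach spaces have each of their weakly compact subsets inside the range of a vector measure. In this work, we answer their question up to embedding: a Banach space is a subspace of such a space if and only if each of its weakly null sequences satisfies an approximate form of Grothendieck's inequality. The space $L^1$ is one of these subspaces, and the reflexive ones are exactly the uniformly curved spaces. The proof rests on a characterisation of the sets which lie in the range of a measure with values in some larger space. We also exhibit a sequence in a separable Banach space $X$ which lies in the range of an $X^{**}$-valued measure, but not in the range of any $X$-valued measure.
\end{abstract}
\noindent
{\bf AMS 2020 Subject Classification:} 46G10, 28B05, 46B03, 46B28, 46B50.\\
{\bf Keywords and Phrases:} vector measures; zonoids; weak compactness; Grothendieck's inequality; uniformly curved spaces.

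\section{Introduction}

The range of a countably additive measure with values in a Banach space is relatively weakly compact by a theorem of Bartle, Dunford and Schwartz. Ranges are, however, rather special among weakly compact sets; for example, Diestel and Seifert show in \cite{DS} that they have the Banach--Saks property. Anantharaman and Diestel asked in \cite[p.~230]{AD} for which Banach spaces $X$ every weakly compact subset is contained in the range of an $X$-valued measure. Following Rodr\'iguez \cite{Rod}, we say that such a space has {\em property AD}. The corresponding question for norm compact sets is answered by Pi\~neiro and Rodr\'iguez-Piazza in \cite{PRP}: all of them lie in ranges if and only if $X^*$ is isomorphic to a subspace of some $L^1(\mu)$.

Two kinds of spaces with property AD are known from \cite{AD}. These are the duals of reflexive subspaces of $L^1(\mu)$, and $\mathcal L_\infty$-spaces with the Schur property, such as the one of Bourgain and Delbaen \cite{BD}. The spaces $\ell^p$ for $1\le p<2$ fail the property. The most recent progress, and the work nearest to the present one, is the article \cite{Rod}. There it is proved that a space with property AD contains no copy of $c_0$, and that a Banach lattice with this property is superreflexive. Thus $c_0$ is excluded even as a subspace, whereas $\ell^1$, which is contained in the Bourgain--Delbaen space, is not.

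In this work, we determine all subspaces of spaces with property AD. We call a bounded set $K\subseteq Y$ {\em almost Hilbertian} if the duality between $K$ and the unit ball of $Y^*$ can be uniformly approximated by inner products of bounded families in a Hilbert space. Our main result, Theorem \ref{thm:main}, states that $Y$ embeds into a space with property AD if and only if every weakly null sequence in $Y$ is almost Hilbertian, and that the embedding can then be chosen isometric. In particular, there is a separable space with property AD which contains $L^1[0,1]$, and hence all $\ell^p$ for $1\le p\le 2$. A reflexive space satisfies our condition precisely if it is uniformly curved, a notion introduced by Pisier in \cite{Pis} in response to a question of V.~Lafforgue.

The first step is to describe individual sets. We prove that a set lies in the range of a measure with values in some larger space if and only if it is almost Hilbertian. Necessity is a variant of classical estimates for weakly compact operators on spaces of continuous functions; see \cite[Ch.~15]{DJT}. The difficulty in the converse is that the Hilbert space vectors grow as the approximation improves, whereas the size of the measure must remain bounded. We overcome this by sampling and truncating, an idea taken from one-way protocols in communication complexity; see Kremer, Nisan and Ron \cite{KNR}, and Linial and Shraibman \cite{LS} for the connection with factorisation norms. The second step is to adjoin the resulting measures to $Y$ without losing control of the weakly compact sets. Here we follow the strategy of Bourgain and Pisier \cite{BP} and its non-separable version by Lopez-Abad \cite{LA}, but adjoin Hilbert spaces in place of finite-dimensional spaces.

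Our description is complete for subspaces. For property AD itself we obtain less, namely a dual reformulation valid in all spaces, and a classification among the spaces which are complemented in their bidual or do not contain $\ell^1$. We do not classify the remaining spaces, and we show that our condition together with the one from \cite{PRP} does not imply property AD. The same example bears on a problem of Sofi \cite[Problem~6]{Sofi}, who asked when a countable subset of $X$ in the range of an $X^{**}$-valued measure must lie in the range of an $X$-valued measure. De Kock and Puglisi prove this in \cite{KP} for $c_0$ and assert it for all separable spaces. Theorem \ref{thm:bidual} shows that the latter assertion does not hold.

Section \ref{sec:zonoids} collects the facts on zonoids which we use. In Section \ref{sec:sets}, we characterise the sets lying in the range of a measure with values in a larger space. Section \ref{sec:embedding} contains the embedding theorem. In Section \ref{sec:examples}, we apply the results to unit balls, to subsets of $c_0$ and to the spaces of Bourgain and Pisier.

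\subsubsection*{Notation}

All Banach spaces are real, and operators are linear and bounded. The closed unit ball of $X$ is $B_X$. A {\em superspace} of $X$ is a Banach space containing $X$ isometrically. For a bounded set $K\subseteq X$ we put $\norm{K}:=\sup_{x\in K}\norm{x}$ and $p_K(x^*):=\sup_{x\in K}\abs{x^*(x)}$ for $x^*\in X^*$. Vector measures are countably additive and defined on $\sigma$-algebras. Expectation with respect to a probability measure $P$ is written $\E$.

For a finite real matrix $a=(a_{ij})$ we define
\[
\abs{a}_1:=\sum_{i,j}\abs{a_{ij}},\qquad
\abs{a}_\square:=\max_{s_i,t_j\in\{-1,1\}}\sum_{i,j}a_{ij}s_it_j .
\]
We use Grothendieck's theorem, with its absolute constant $\kappa$, in two forms; see \cite{PisGT}. For vectors $u_i,v_j$ in a Hilbert space,
\begin{equation}\label{eq:G1}
\Big|\sum_{i,j}a_{ij}\langle u_i,v_j\rangle\Big|\le \kappa\abs{a}_\square\max_i\norm{u_i}\max_j\norm{v_j},
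\end{equation}
and there exist probability vectors $\lambda^0$ and $\mu^0$ such that, for all real $s_i,t_j$,
\begin{equation}\label{eq:G2}
\Big|\sum_{i,j}a_{ij}s_it_j\Big|\le \kappa\abs{a}_\square\Big(\sum_i\lambda_i^0s_i^2\Big)^{1/2}\Big(\sum_j\mu_j^0t_j^2\Big)^{1/2}.
\end{equation}

\section{Zonoids}\label{sec:zonoids}

It is more convenient to work with integration operators than with measures.

\begin{definition}
A subset $Z$ of a Banach space $X$ is called a \emph{zonoid} if $Z=T(B_{L^\infty(P)})$ for a probability space $(\Omega,\mathcal A,P)$ and a weak$^*$-weakly continuous operator $T\colon L^\infty(P)\to X$.
\end{definition}

Zonoids are absolutely convex and weakly compact, and their images under operators are zonoids. The continuity requirement is met whenever $T$ is the restriction of an operator on $L^2(P)$. For $x^*\in X^*$, the functional $x^*\circ T$ is given by an element $Sx^*$ of $L^1(P)$, and
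\begin{equation}\label{eq:support}
p_Z(x^*)=\E\abs{Sx^*}.
\end{equation}
The operator $S\colon X^*\to L^1(P)$ is weak$^*$-weakly continuous. Hence $S(B_{X^*})$ is weakly compact, and so uniformly integrable. We recall the following standard fact.

\begin{lemma}\label{lem:range}
A subset of $X$ lies in the range of an $X$-valued measure if and only if it is contained in a zonoid of $X$.
\end{lemma}
\begin{proof}
A vector measure $\nu$ has a control probability $P$, and $f\mapsto\int f\,\mathrm d\nu$ is weak$^*$-weakly continuous on $L^\infty(P)$; see \cite[Ch.~I and IX]{DU}. Conversely, given $T$, define for measurable $A\subseteq\Omega\times[-1,1]$
\[
\nu(A):=T\Big(\int_{-1}^1\1_A(\cdot,t)\operatorname{sgn}(t)\,\mathrm dt\Big).
\]
Then $\nu$ is weakly countably additive, and thus a vector measure by the Orlicz--Pettis theorem. If $\abs f\le1$ and $A$ consists of all $(\omega,t)$ with $t$ between $0$ and $f(\omega)$, then $\nu(A)=Tf$.
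\end{proof}

The next lemma reduces exact inclusions to approximate ones, provided that the size of the zonoids is under control.

\begin{lemma}\label{lem:iteration}
Let $\mathcal C$ be a class of bounded subsets of $X$ which is stable under taking subsets, multiplying by scalars and adding zonoids. Let $c>0$ and $\theta\in(0,1)$. Suppose that for each $K\in\mathcal C$ with $K\subseteq B_X$ there is a zonoid $Z$ with $\norm Z\le c$ and $K\subseteq Z+\theta B_X$. Then each $K\in\mathcal C$ is contained in a zonoid $Z$ with $\norm Z\le c(1-\theta)^{-1}\norm K$.
\end{lemma}
\begin{proof}
We may assume $\norm K=1$ and put $K_0:=K$. Given $K_n\in\mathcal C$ with $K_n\subseteq\theta^nB_X$, choose a zonoid $Z_n=T_n(B_{L^\infty(P_n)})$ with $\norm{Z_n}\le c\theta^n$ and $K_n\subseteq Z_n+\theta^{n+1}B_X$. The set $K_{n+1}:=(K_n-Z_n)\cap\theta^{n+1}B_X$ belongs to $\mathcal C$, and $K_n\subseteq Z_n+K_{n+1}$. Consequently, every element of $K$ is of the form $\sum_{n\ge0}z_n$ with $z_n\in Z_n$.

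Equip the disjoint union of the underlying spaces $\Omega_n$ with $P:=\sum_n2^{-n-1}P_n$, and let $Tf:=\sum_nT_n(f|_{\Omega_n})$. The series converges in operator norm, so $T$ is weak$^*$-weakly continuous. The zonoid $T(B_{L^\infty(P)})$ has the required properties.
\end{proof}

The criterion of Lindenstrauss and Pe{\l}czy\'nski \cite{LP} for embedding into $L^1$ adapts readily to our setting. Applied to all weakly compact sets $K$, it expresses property AD without reference to measures.

\begin{proposition}\label{prop:dual}
A bounded set $K\subseteq X$ lies in the range of an $X$-valued measure if and only if there is a weakly compact set $L\subseteq X$ such that, for all finite families $(x_i^*)$ and $(y_j^*)$ in $X^*$,
\[
\sum_i\abs{x_i^*}\le\sum_j\abs{y_j^*}\ \text{ pointwise on }X
\quad\Longrightarrow\quad
\sum_ip_K(x_i^*)\le\sum_jp_L(y_j^*).
\]
\end{proposition}
\begin{proof}
If $K$ is contained in a zonoid $Z$, take $L=Z$. On the finite-dimensional span of the given functionals we may choose versions such that $x^*\mapsto(Sx^*)(\omega)$ is linear for each $\omega$, and hence is the evaluation at a point of $X$. Thus $\sum_i\abs{Sx_i^*}\le\sum_j\abs{Sy_j^*}$, and \eqref{eq:support} gives the inequality.

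For the converse, define on the vector lattice of functions on $X$ generated by $X^*$
\[
\rho(h):=\inf\Big\{\sum_jp_L(y_j^*)-\sum_ip_K(x_i^*)\colon h+\sum_i\abs{x_i^*}\le\sum_j\abs{y_j^*}\Big\}.
\]
The hypothesis gives $\rho(0)=0$, and it follows that $\rho$ is finite and sublinear. Any linear functional $\lambda\le\rho$ is positive and satisfies $p_K(x^*)\le\lambda(\abs{x^*})\le p_L(x^*)$. Kakutani's representation theorem, applied to the seminorm $h\mapsto\lambda(\abs h)$, yields an operator $S\colon X^*\to L^1(\mu)$ with $p_K(x^*)\le\norm{Sx^*}\le p_L(x^*)$. Its adjoint maps the unit ball into the weak$^*$ closed absolutely convex hull of $L$, which lies in $X$ by Krein's theorem. Hence $S$ is weak$^*$-weakly continuous. The weakly compact set $S(B_{X^*})$ has $\sigma$-finite support, so after a change of density we may assume that $\mu$ is a probability. Then $Z:=S^*(B_{L^\infty(\mu)})$ is a zonoid with $p_K\le p_Z$, that is $K\subseteq Z$.
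\end{proof}

\section{Almost Hilbertian sets and ranges of vector measures}\label{sec:sets}

Proposition \ref{prop:dual} involves an unspecified set $L$. If the measure may take values in a superspace, there is a criterion in terms of $K$ alone.

\begin{definition}\label{def:AH}
A bounded set $K\subseteq X$ is called \emph{almost Hilbertian} if for each $\epsilon>0$ there exist a Hilbert space $H$ and maps $u\colon K\to H$ and $v\colon B_{X^*}\to H$ with bounded images such that
\[
\abs{x^*(x)-\langle u(x),v(x^*)\rangle}\le\epsilon\qquad\text{for all }x\in K,\ x^*\in B_{X^*}.
\]
A sequence is called almost Hilbertian if the set of its terms is.
\end{definition}

Neither linearity nor continuity is required of $u$ and $v$. By the Hahn--Banach theorem, the property does not change when $X$ is replaced by a superspace. Finite sets and bounded subsets of Hilbert spaces are almost Hilbertian. The property passes to subsets, to finite sums and to images under operators. Moreover, $K$ is almost Hilbertian if for each $\delta>0$ there is an almost Hilbertian set $K_\delta$ with $K\subseteq K_\delta+\delta B_X$.

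\begin{theorem}\label{thm:sets}
For a bounded subset $K$ of a Banach space $X$ the following are equivalent:
\begin{enumerate}
\item[{\rm (a)}] $K$ lies in the range of a measure with values in some superspace of $X$;
\item[{\rm (b)}] $K$ is almost Hilbertian;
\item[{\rm (c)}] for each $\epsilon>0$ there exists $M>0$ such that
\begin{equation}\label{eq:ineq}
\Big|\sum_{i,j}a_{ij}x_j^*(x_i)\Big|\le M\abs a_\square+\epsilon\abs a_1
\end{equation}
for all finite matrices $a$ and all $x_i\in K$, $x_j^*\in B_{X^*}$;
\item[{\rm (d)}] for each set $\Gamma$, each operator $R\colon X\to\ell^\infty(\Gamma)$ and each $\epsilon>0$, the set $R(K)$ is contained in a zonoid $Z$ of $\ell^\infty(\Gamma)$ with $\norm Z\le(1+\epsilon)\norm{R(K)}$.
\end{enumerate}
\end{theorem}

We begin with a lemma which is also the basis of Section \ref{sec:embedding}. Its point is that the $L^\infty$-norm of $f_x$ and the $L^1$-norm of $g_{x^*}$ are bounded independently of $M$.

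\begin{lemma}\label{lem:sampling}
Let $K\subseteq B_X$ satisfy Condition {\rm (c)} and let $\epsilon>0$. Then there exist a probability space $(\Omega,\mathcal A,P)$, a constant $N\ge1$ and random variables $f_x$ for $x\in K$ and $g_{x^*}$ for $x^*\in B_{X^*}$ such that
\[
\abs{f_x}\le1,\qquad 0\le g_{x^*}\le N,\qquad \E g_{x^*}=1,\qquad \abs{x^*(x)-\E f_xg_{x^*}}\le\epsilon .
\]
\end{lemma}
\begin{proof}
Let $M$ correspond to $\epsilon/2$ in \eqref{eq:ineq}, and let $D$ be the compact space $\{-1,1\}^K\times\{-1,1\}^{B_{X^*}}$. We claim that there is a Radon probability $Q$ on $D$ with
\begin{equation}\label{eq:Q}
\Big|x^*(x)-M\int_Ds(x)t(x^*)\,Q(\mathrm ds,\mathrm dt)\Big|\le\frac\epsilon2\qquad\text{for all }x\in K,\ x^*\in B_{X^*}.
\end{equation}
Each pair $(x,x^*)$ imposes a weak$^*$ closed condition on $Q$. By compactness, it suffices to consider finitely many distinct $x_i$ and finitely many distinct $x_j^*$. The set of matrices
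\[
M\conv\big\{(s_it_j)\colon s_i,t_j\in\{-1,1\}\big\}+\big\{(r_{ij})\colon\abs{r_{ij}}\le\epsilon/2\big\}
\]
is compact and convex with support function $a\mapsto M\abs a_\square+\frac\epsilon2\abs a_1$. By \eqref{eq:ineq} and separation it contains the matrix $(x_j^*(x_i))$, which proves the claim.

Choose $n\in\N$ with $M/\sqrt n\le\epsilon/2$. Let $\Omega:=D^n\times\{-1,1\}^n$, and let $P$ be the product of $Q^{\otimes n}$ and the uniform distribution. Denote the coordinates by $(s_k,t_k)$ and $\tau_k$ for $k\le n$, and let $\pi$ be the nearest point map from $\R$ onto $[-1,1]$. Define
\[
f_x:=\pi\Big(\frac Mn\sum_{k=1}^ns_k(x)\tau_k\Big),\qquad
g_{x^*}:=2^n\prod_{k=1}^n\1_{\{\tau_k=t_k(x^*)\}}.
\]
The first three properties hold with $N=2^n$. Integrating over $\tau_1,\dots,\tau_n$ shows
\[
\E f_xg_{x^*}=\E\pi(\xi),\qquad\text{where }\ \xi:=\frac Mn\sum_{k=1}^ns_k(x)t_k(x^*).
\]
The variance of $\xi$ is at most $M^2/n$. Since $\pi$ is $1$-Lipschitz and fixes $x^*(x)$, we obtain from \eqref{eq:Q} that
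\[
\abs{\E\pi(\xi)-x^*(x)}\le\E\abs{\xi-\E\xi}+\abs{\E\xi-x^*(x)}\le\epsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sets}]
(a) $\Rightarrow$ (b): we may replace $X$ by the superspace, so that $K\subseteq T(B_{L^\infty(P)})$ by Lemma \ref{lem:range}. For $x\in K$ choose $u(x)\in B_{L^\infty(P)}$ with $Tu(x)=x$; then $x^*(x)=\E[u(x)Sx^*]$. By uniform integrability there is $N$ such that $v(x^*):=(Sx^*)\1_{\{\abs{Sx^*}\le N\}}$ satisfies $\E\abs{Sx^*-v(x^*)}\le\epsilon$ for all $x^*\in B_{X^*}$. Thus Definition \ref{def:AH} is met with $H=L^2(P)$.

(b) $\Leftrightarrow$ (c): Inequality \eqref{eq:G1} shows that (b) implies (c). The converse follows, after scaling $K$, from Lemma \ref{lem:sampling} with $H=L^2(P)$.

(b) $\Rightarrow$ (d): let $\mathcal C$ be the class of almost Hilbertian subsets of $\ell^\infty(\Gamma)$. It contains $R(K)$ and, by the first implication, all zonoids. Hence it has the stability properties required in Lemma \ref{lem:iteration}. Let $A\in\mathcal C$ lie in the unit ball and let $\theta\in(0,1)$. Apply Lemma \ref{lem:sampling} to $A$ with error $\theta$, write $g_\gamma$ for the random variable attached to the evaluation at $\gamma\in\Gamma$, and put $Tf:=(\E fg_\gamma)_{\gamma\in\Gamma}$. This map into $\ell^\infty(\Gamma)$ is bounded on $L^2(P)$ and contractive on $L^\infty(P)$, and $\norm{x-Tf_x}\le\theta$ for $x\in A$. Thus Lemma \ref{lem:iteration} applies with $c=1$ and arbitrarily small $\theta$.

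(d) $\Rightarrow$ (a): take the canonical isometry $R\colon X\to\ell^\infty(B_{X^*})$ and use Lemma \ref{lem:range}.
\end{proof}

For some spaces, the superspace can be specified.

\begin{corollary}\label{cor:c0}
\leavevmode
\begin{enumerate}
\item[{\rm (1)}] A subset of $c_0$ lies in the range of a $c_0$-valued measure if and only if it is almost Hilbertian.
\item[{\rm (2)}] A subset of an $\mathcal L_\infty$-space $X$ lies in the range of an $X^{**}$-valued measure if and only if it is almost Hilbertian.
\end{enumerate}
\end{corollary}
\begin{proof}
Necessity is contained in Theorem \ref{thm:sets}. By \cite[Th.~2.7]{Rod}, the intersection of $c_0$ with the range of a measure in a superspace lies in the range of a $c_0$-valued measure, which gives (1). The bidual of an $\mathcal L_\infty$-space is injective; see \cite{LR}. Hence the inclusion $X\to X^{**}$ extends to an operator on any superspace, and composing the measure with this operator gives (2).
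\end{proof}

\section{Embedding into spaces with property AD}\label{sec:embedding}

A Banach space $Y$ is {\em strongly weakly compactly generated} if there is an absolutely convex, weakly compact set $C\subseteq Y$ such that for each weakly compact $K\subseteq Y$ and each $\delta>0$ we have $K\subseteq mC+\delta B_Y$ for some $m\in\N$; see \cite{SW}. Our main result is the following.

\begin{theorem}\label{thm:main}
For a Banach space $Y$ the following are equivalent:
\begin{enumerate}
\item[{\rm (a)}] $Y$ is isomorphic to a subspace of a Banach space with property AD;
\item[{\rm (b)}] every weakly null sequence in $Y$ is almost Hilbertian;
\item[{\rm (c)}] every weakly compact subset of $Y$ is almost Hilbertian;
\item[{\rm (d)}] $Y$ has a superspace $X$ in which every weakly compact set $L$ is contained in a zonoid $Z$ with $\norm Z\le4\norm L$.
\end{enumerate}
If these conditions hold and $Y$ is separable and strongly weakly compactly generated, then $X$ can be chosen separable.
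\end{theorem}

In the next two subsections we assume Condition (c), construct $X$ and describe its weakly compact subsets.

\subsection{Construction of the superspace}

We define by induction index sets $\emptyset=I_0\subseteq I_1\subseteq\cdots$. To each $i\in I_{n+1}\setminus I_n$ we attach a finite set $F_i\subseteq I_n$, a Hilbert space $H_i$ and a set $W_i$. A set $F$ of indices is called {\em admissible} if it is finite and $F_i\subseteq F$ for all $i\in F$. For admissible $F$ let
\[
X_F:=Y\oplus\bigoplus_{i\in F}H_i
\]
with the product topology. For $F\subseteq G$ we regard $X_F$ as a subspace of $X_G$. We shall ensure:
\begin{enumerate}
\item[(W1)] $F_i$ is admissible, and $W_i$ is an absolutely convex, weakly compact subset of $X_{F_i}\oplus H_i$ which contains a positive multiple of $B_{H_i}$.
\end{enumerate}
For admissible $F$ and $x\in X_F$ put
\begin{equation}\label{eq:norm}
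\norm x_F:=\inf\Big\{\norm y_Y+\sum_{i\in F}t_i\colon x=y+\sum_{i\in F}t_iw_i,\ y\in Y,\ t_i\ge0,\ w_i\in W_i\Big\}.
\end{equation}
By (W1), this is a norm inducing the product topology. A linear functional on $X_F$ has norm at most one if and only if its modulus is at most one on $B_Y$ and on all $W_i$ with $i\in F$. Our second requirement is:
\begin{enumerate}
\item[(W2)] every functional of norm at most one on $X_{F_i}$ has a linear extension to $X_{F_i}\oplus H_i$ whose modulus is at most $\frac12$ on $W_i$.
\end{enumerate}

Suppose that $I_n$ and the attached objects are defined. For each admissible $F\subseteq I_n$ choose a family $\mathcal K_F$ of relatively weakly compact subsets of $B_{X_F}$ such that
\begin{equation}\label{eq:cofinal}
\begin{gathered}
\text{each relatively weakly compact subset of $B_{X_F}$}\\
\text{is contained in $K+\tfrac18B_{X_F}$ for some $K\in\mathcal K_F$.}
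\end{gathered}
\end{equation}
The family of all such subsets is a possible choice. The elements of $I_{n+1}\setminus I_n$ are the triples $i=(n+1,F,K)$ with $F\subseteq I_n$ admissible and $K\in\mathcal K_F$, and we set $F_i:=F$.

Fix such a triple. The set $K$ is contained in the sum of a weakly compact subset of $Y$ and a bounded subset of a Hilbert space, so it is almost Hilbertian by Condition (c). Lemma \ref{lem:sampling}, applied in $X_F$ with $\epsilon=\frac1{16}$, provides a probability $P_i$, a constant $N$, and random variables $f_x$ for $x\in K$ and $g_\phi$ for $\phi\in B_{X_F^*}$. Let $H_i:=L^2(P_i)$, and let $W_i$ be the closed absolutely convex hull in $X_F\oplus H_i$ of
\begin{equation}\label{eq:W}
\tfrac1{2N}B_{L^2(P_i)}\ \cup\ \tfrac12B_{L^\infty(P_i)}\ \cup\ \{8(x-f_x)\colon x\in K\}.
\end{equation}
The last set is contained in $8(K-B_{H_i})$. Thus all three sets are relatively weakly compact, and Krein's theorem gives (W1). For $\phi\in B_{X_F^*}$, the continuous extension $x+f\mapsto\phi(x)+\E fg_\phi$ has modulus at most $\frac12$ on each of the three sets, because
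\[
\norm{g_\phi}_{L^2}\le N,\qquad\norm{g_\phi}_{L^1}=1,\qquad\abs{\phi(x)-\E f_xg_\phi}\le\tfrac1{16}\quad\text{for }x\in K.
\]
This verifies (W2) and completes the induction.

Let $I:=\bigcup_nI_n$. The sets $F_i\cup\{i\}$ are admissible, and so are finite unions of admissible sets. Hence the spaces $X_F$ form a directed family, whose union $X_0$ is the algebraic direct sum of $Y$ and all $H_i$.

\begin{lemma}\label{lem:extension}
Let $F$ be admissible. Every functional $\phi$ of norm at most one on $X_F$ has a linear extension to $X_0$ whose modulus is at most $\frac12$ on $W_i$ for all $i\in I\setminus F$.
\end{lemma}
\begin{proof}
Suppose that $\phi$ has been defined on $Y$ and on $H_j$ for all $j\in F\cup I_n$, with $\abs\phi\le\frac12$ on $W_j$ for $j\in I_n\setminus F$; this is the case for $n=0$. Let $i\in I_{n+1}\setminus(F\cup I_n)$. As $F_i\subseteq I_n$, we have $\abs\phi\le1$ on $B_Y$ and on $W_j$ for $j\in F_i$. Thus the restriction of $\phi$ to $X_{F_i}$ has norm at most one, and (W2) defines $\phi$ on $H_i$. Since $W_i\subseteq X_{F_i}\oplus H_i$, the choices for different $i$ do not affect each other.
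\end{proof}

Let $F\subseteq G$ be admissible. On $X_F$ we have $\norm\cdot_G\le\norm\cdot_F$ by \eqref{eq:norm}, and the reverse inequality by Lemma \ref{lem:extension}. The norms \eqref{eq:norm} therefore combine to a norm on $X_0$, and we let $X$ be the completion. Each $X_F$ is a closed subspace of $X$; in particular, $X$ is a superspace of $X_\emptyset=Y$. Each $W_i$ lies in $B_X$, and a linear functional on $X_0$ defines an element of $B_{X^*}$ if its modulus is at most one on $B_Y$ and on all $W_i$.

\subsection{Weakly compact sets in the superspace}

The factor $\frac12$ in Lemma \ref{lem:extension} leaves room to perturb an extension. This forces weakly compact sets to stay close to one of the spaces $X_F$.

\begin{lemma}\label{lem:tight}
For each relatively weakly compact set $L\subseteq X$ and each $\eta>0$ there is an admissible $F$ with $\dist(x,X_F)\le\eta$ for all $x\in L$.
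\end{lemma}
\begin{proof}
Assume the contrary. Since $X_0$ is dense, we can choose inductively admissible sets $G_1\subseteq G_2\subseteq\cdots$ and vectors $x_k\in L$ and $z_k\in X_{G_{k+1}}$ with
\[
\norm{x_k-z_k}\le1/k\qquad\text{and}\qquad\dist(z_k,X_{G_k})>\eta .
\]
These properties are inherited by subsequences. By the Eberlein--\v Smulian theorem we may thus assume that $(x_k)$, and hence $(z_k)$, converges weakly.

Put $z_0:=0$ and $\phi_1:=0$. We construct $\phi_k\in B_{X^*}$ such that
\begin{equation}\label{eq:osc}
\phi_{k+1}=\phi_k\ \text{ on }X_{G_k}\qquad\text{and}\qquad\abs{\phi_{k+1}(z_k-z_{k-1})}>\eta/2 .
\end{equation}
Given $\phi_k$, let $\psi$ be the extension of $\phi_k|_{X_{G_k}}$ provided by Lemma \ref{lem:extension}. Choose $\chi\in B_{X^*}$ which vanishes on $X_{G_k}$ and satisfies $\chi(z_k)>\eta$. The functionals $\psi\pm\frac12\chi$ coincide with $\phi_k$ on $X_{G_k}$, so their modulus is at most one on $B_Y$ and on $W_i$ for $i\in G_k$. On the other sets $W_i$ it is at most $\frac12+\frac12$. Hence both belong to $B_{X^*}$. As $z_{k-1}\in X_{G_k}$, their values at $z_k-z_{k-1}$ differ by $\chi(z_k)$, and one of them can serve as $\phi_{k+1}$.

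A weak$^*$ cluster point $\phi$ of $(\phi_k)$ coincides with $\phi_{k+1}$ on $X_{G_{k+1}}$. Then \eqref{eq:osc} gives $\abs{\phi(z_k)-\phi(z_{k-1})}>\eta/2$ for all $k$, which contradicts weak convergence.
\end{proof}

We next show that the approximating vectors can be selected from a weakly compact set.

\begin{lemma}\label{lem:wc}
For each relatively weakly compact set $L\subseteq X$ and each $\delta>0$ there exist an admissible $F$ and a relatively weakly compact set $L'\subseteq X_F$ with $L\subseteq L'+\delta B_X$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:tight} there are admissible sets $G_1\subseteq G_2\subseteq\cdots$ with $\dist(x,X_{G_m})<2^{-m-1}\delta$ for all $x\in L$. Let $V_m$ be the convex hull of $0$ and the finitely many sets $W_i$ with $i\in G_{m+1}$. It is a weakly compact subset of $B_X$. The set
\[
V:=\Big\{\delta\sum_{m=1}^\infty2^{-m}v_m\colon v_m\in V_m\Big\}\subseteq\delta B_X
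\]
is weakly compact, since it is a continuous image of $\prod_mV_m$ for the weak topologies.

Let $x\in L$ and choose $x_m\in X_{G_m}$ with $\norm{x-x_m}<2^{-m-1}\delta$. Then $\norm{x_{m+1}-x_m}<2^{-m}\delta$, and \eqref{eq:norm} yields
\[
x_{m+1}-x_m=2^{-m}\delta(y_m+v_m)\qquad\text{with }y_m\in B_Y\text{ and }v_m\in V_m.
\]
Summing over $m$ we obtain
\[
x-\delta\sum_{m=1}^\infty2^{-m}v_m=x_1+\delta\sum_{m=1}^\infty2^{-m}y_m\in X_{G_1}.
\]
Thus the claim holds with $F:=G_1$ and $L':=(L-V)\cap X_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(d) $\Rightarrow$ (a) follows from Lemma \ref{lem:range}.

(a) $\Rightarrow$ (b): the image of a weakly null sequence under the embedding lies in a range, so it is almost Hilbertian by Theorem \ref{thm:sets}. This property does not depend on the superspace and is preserved by isomorphisms.

(b) $\Rightarrow$ (c): for fixed $\epsilon>0$, call a bounded set {\em good} if it satisfies \eqref{eq:ineq} for some $M$. A translate of a good set is good, since translating by $x_0$ changes the left side of \eqref{eq:ineq} by at most $\norm{x_0}\abs a_\square$. A finite union of good sets is good. Indeed, partition the rows of $a$ according to the set which contains $x_i$. The norms $\abs\cdot_1$ of the submatrices add up to $\abs a_1$, and each of their norms $\abs\cdot_\square$ is at most $\abs a_\square$.

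Suppose that a weakly compact set $K\subseteq Y$ is not almost Hilbertian. By Theorem \ref{thm:sets} it is not good for some $\epsilon$, and the same is true of a countable subset. Passing to the weak closure of this subset, we may assume that $K$ is weakly metrisable. By compactness, some $x_0\in K$ has no good weak neighbourhood in $K$. Let $(U_n)$ be a decreasing base of weak neighbourhoods of $x_0$ in $K$, and choose finite sets $A_n\subseteq U_n-x_0$ which violate \eqref{eq:ineq} for $M=n$. Listing $A_1,A_2,\dots$ one after the other, we obtain a weakly null sequence which is not almost Hilbertian.

(c) $\Rightarrow$ (d): let $X$ be the space constructed above and let $L\subseteq B_X$ be relatively weakly compact. Take $F$ and $L'$ from Lemma \ref{lem:wc} for $\delta=\frac18$. We may assume $\norm{L'}\le\frac98$, so that $L'':=\frac89L'$ lies in $B_{X_F}$ and $L\subseteq L''+\frac14B_X$. By \eqref{eq:cofinal} there is an index $i=(n+1,F,K)$ with $L''\subseteq K+\frac18B_X$. As the inclusion of $H_i=L^2(P_i)$ into $X$ is bounded, $Z:=B_{L^\infty(P_i)}$ is a zonoid in $X$. From \eqref{eq:W} we read off $\norm Z\le2$ and $K\subseteq Z+\frac18B_X$. Altogether,
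\[
L\subseteq Z+\tfrac12B_X .
\]
Lemma \ref{lem:iteration}, applied to the class of relatively weakly compact sets with $c=2$ and $\theta=\frac12$, gives (d).

Finally, let $Y$ be separable and strongly generated by $C$. We arrange inductively that each $I_n$ is countable and each $H_i$ is separable. For admissible $F$ put $C_F:=C+\sum_{i\in F}B_{H_i}$. Given $\delta>0$, a relatively weakly compact subset of $B_{X_F}$ lies in $mC_F+\delta B_{X_F}$ for some $m$, and hence in $(mC_F\cap B_{X_F})+2\delta B_{X_F}$. Thus \eqref{eq:cofinal} holds if $\mathcal K_F$ consists of one countable dense subset of $mC_F\cap B_{X_F}$ for each $m\in\N$. For countable $K$, Lemma \ref{lem:sampling} remains valid if we pass to the $\sigma$-algebra generated by the variables $f_x$ and replace each $g_\phi$ by its conditional expectation. Then $L^2(P_i)$ is separable, and so is $X$.
\end{proof}

\subsection{Spaces for which property AD implies reflexivity}

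Non-reflexive spaces with property AD cannot be found among dual spaces or among spaces with separable dual. This follows by combining known results.

\begin{proposition}
Suppose that $X$ is complemented in $X^{**}$ or contains no copy of $\ell^1$. Then $X$ has property AD if and only if $X^*$ is isomorphic to a reflexive subspace of some $L^1(\mu)$.
\end{proposition}
\begin{proof}
For reflexive $X$ the equivalence is known; see \cite{AD} and the introduction of \cite{Rod}. It remains to show that property AD implies reflexivity.

By \cite{PRP}, the dual $X^*$ embeds into some $L^1(\mu)$. Hence $X^{**}$ is a quotient of a space of continuous functions on a compact set, and in the first case so is $X$. Since $X$ contains no copy of $c_0$ by \cite[Th.~2.8]{Rod}, the quotient map is weakly compact by Pe{\l}czy\'nski's theorem \cite[Ch.~VI]{DU}. Thus $X$ is reflexive.

Weakly compact operators on spaces of continuous functions are super weakly compact; see \cite{GR}. Consequently, every weakly compact subset of $X$ is super weakly compact, and Silber shows in \cite{Sil} that such a space is weakly sequentially complete. In the second case, reflexivity now follows from Rosenthal's $\ell^1$-theorem.
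\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Unit balls and Lebesgue spaces}

For a Banach space $Y$ and $\delta>0$, let $\Delta_Y(\delta)$ be the supremum of the norms of $R\otimes\mathrm{Id}_Y\colon L^2(\lambda;Y)\to L^2(\mu;Y)$. Here $\lambda$ and $\mu$ run through all measures, and $R\colon L^2(\lambda)\to L^2(\mu)$ through all operators of norm at most $\delta$ which are contractive for the $L^1$-norms and for the $L^\infty$-norms. The space $Y$ is {\em uniformly curved} if $\Delta_Y(\delta)\to0$ as $\delta\to0$. This is the case for $L^p$ with $1<p<\infty$; see \cite{Pis}. The following is close to the description of uniformly curved spaces by real interpolation in \cite{Pis}, and we give a direct proof.

\begin{proposition}\label{prop:curved}
The ball $B_Y$ lies in the range of a measure with values in a superspace of $Y$ if and only if $Y$ is uniformly curved.
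\end{proposition}
\begin{proof}
Let $Y$ be uniformly curved and let $\delta>0$. We verify \eqref{eq:ineq} with $M=1/\delta$ and $\epsilon=2\Delta_Y(\kappa\delta)$. We may assume that $\abs a_1=1$ and that $a$ has no vanishing row or column. As the left side of \eqref{eq:ineq} is at most one, we may also assume $\abs a_\square\le\delta$. With $\lambda^0$ and $\mu^0$ from \eqref{eq:G2}, define probability vectors $\lambda,\mu$ and an operator $R\colon L^2(\lambda)\to L^2(\mu)$ by
\[
2\lambda_i:=\lambda_i^0+\sum_j\abs{a_{ij}},\qquad 2\mu_j:=\mu_j^0+\sum_i\abs{a_{ij}},\qquad (Rs)_j:=\frac1{2\mu_j}\sum_ia_{ij}s_i.
\]
Then $R$ is contractive for the $L^1$-norms and the $L^\infty$-norms, and $\norm R\le\kappa\delta$ by \eqref{eq:G2}. Hence
\[
\Big|\sum_{i,j}a_{ij}x_j^*(x_i)\Big|\le2\norm{(R\otimes\mathrm{Id}_Y)(x_i)_i}_{L^2(\mu;Y)}\le2\Delta_Y(\kappa\delta),
\]
and Theorem \ref{thm:sets} applies.

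Conversely, let $u$ and $v$ be as in Definition \ref{def:AH} for $K=B_Y$, and let $R$ be as in the definition of $\Delta_Y(\delta)$. Consider simple functions $\xi=\sum_i\alpha_i\1_{A_i}x_i$ in $L^2(\lambda;Y)$ and $\zeta=\sum_j\beta_j\1_{B_j}x_j^*$ in $L^2(\mu;Y^*)$ of norm one, written with disjoint sets, non-negative coefficients and unit vectors. The numbers $a_{ij}:=\int_{B_j}R\1_{A_i}\,\mathrm d\mu$ satisfy $\sum_j\abs{a_{ij}}\le\lambda(A_i)$ and $\sum_i\abs{a_{ij}}\le\mu(B_j)$. Thus $\sum_{i,j}\abs{a_{ij}}\alpha_i\beta_j\le1$ by the Cauchy--Schwarz inequality. Since $R\otimes\mathrm{Id}_H$ has norm at most $\delta$, the pairing of $(R\otimes\mathrm{Id}_Y)\xi$ with $\zeta$ is bounded in modulus by
\[
\Big|\sum_{i,j}a_{ij}\alpha_i\beta_j\langle u(x_i),v(x_j^*)\rangle\Big|+\epsilon\le\delta\sup\norm u\,\sup\norm v+\epsilon .
\]
It follows that $\limsup_{\delta\to0}\Delta_Y(\delta)\le\epsilon$ for each $\epsilon>0$.
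\end{proof}

\begin{corollary}
\leavevmode
\begin{enumerate}
\item[{\rm (1)}] A reflexive Banach space embeds into a space with property AD if and only if it is uniformly curved.
\item[{\rm (2)}] For each $p\in[1,\infty)$, the space $L^p[0,1]$ is isometric to a subspace of a separable space with property AD.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) follows from Theorems \ref{thm:sets} and \ref{thm:main} and Proposition \ref{prop:curved}. So does Part (2) for $p>1$, as a reflexive space is strongly generated by its unit ball. By uniform integrability, a weakly compact subset of $L^1[0,1]$ lies, for each $\delta>0$, in $mB_{L^2}+\delta B_{L^1}$ for some $m$. Hence it is almost Hilbertian, and $L^1[0,1]$ is strongly generated by $B_{L^2}$. Theorem \ref{thm:main} completes the proof.
\end{proof}

\subsection{Lines in finite planes}

A bounded set is {\em relatively super weakly compact} if all its ultrapowers are relatively weakly compact. Ranges of vector measures have this property. The following example shows that it cannot replace the condition in Theorem \ref{thm:sets}.

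\begin{example}
Identify $\N$ with the disjoint union of the planes $\mathbb F_q^2$ over all primes $q$. Let $K\subseteq c_0$ consist of the indicators of all non-vertical lines in these planes. Each point lies on finitely many lines, so $K$ forms a weakly null sequence.

Fix $q$, let $A$ be the $q^2\times q^2$ incidence matrix between lines and points, let $J$ be the matrix with all entries one, and put $a:=A-J/q$. Counting intersections gives $aa^{\mathsf T}=q\,\mathrm{Id}-B$, where $B$ has entry one for pairs of lines with equal slope and zero otherwise. As $B$ is positive semi-definite, the operator norm of $a$ is at most $\sqrt q$. Therefore
\[
\abs a_\square\le q^{5/2},\qquad\abs a_1\le2q^3,\qquad\sum_{i,j}a_{ij}A_{ij}=q^3-q^2 .
\]
Taking coordinate functionals for $x_j^*$ and letting $q\to\infty$, we see that \eqref{eq:ineq} fails for $\epsilon=\frac14$ and every $M$. Thus $K$ does not lie in the range of a measure with values in any superspace.

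Nevertheless, $K$ is relatively super weakly compact. An ultrapower of $c_0$ embeds isometrically into $\ell^\infty(\Gamma)$, where $\Gamma$ is the set-theoretic ultrapower of $\N$. The ultrapower of $K$ then consists of indicators of sets, any two of which share at most one point. Consider a sequence of distinct such sets. If infinitely many contain the same point $\gamma$, they are otherwise disjoint, and their indicators converge weakly to $\1_{\{\gamma\}}$. If not, select a subsequence in which each set avoids the finitely many pairwise intersection points of its predecessors. All finite signed sums of the selected indicators have norm at most two, so they tend weakly to zero.
\end{example}

\subsection{Measures with values in the bidual}

If $X$ has property AD, then $X^*$ embeds into some $L^1(\mu)$ and every weakly compact subset of $X$ is almost Hilbertian. The first condition holds in every $\mathcal L_\infty$-space; see \cite{LR}. Our last result shows that the two conditions together are not sufficient, and that the bidual cannot be avoided in Corollary \ref{cor:c0}.

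\begin{theorem}\label{thm:bidual}
There exists a separable $\mathcal L_\infty$-space $X$ such that
\begin{enumerate}
\item[{\rm (1)}] every weakly compact subset of $X$ lies in the range of an $X^{**}$-valued measure;
\item[{\rm (2)}] some weakly null sequence in $X$ does not lie in the range of any $X$-valued measure.
\end{enumerate}
\end{theorem}
\begin{proof}
Bourgain and Pisier prove in \cite{BP} that every separable Banach space $Y$ is contained isometrically in a separable $\mathcal L_\infty$-space $X$ such that $X/Y$ has the Schur property. We take $Y=\ell^p$ for some $p\in(1,2)$, and denote the conjugate exponent by $p'$.

Let $L\subseteq X$ be weakly compact and let $k\in\N$. The image of $L$ in $X/Y$ is norm compact. Hence there is a finite set $A\subseteq L$ such that each $x\in L$ satisfies $\dist(x-z,Y)<1/k$ for some $z\in A$. This implies
\begin{equation}\label{eq:Schur}
L\subseteq A+(2\norm L+1)B_Y+\tfrac1kB_X.
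\end{equation}
Since $Y$ is uniformly curved, $B_Y$ is almost Hilbertian, and \eqref{eq:Schur} shows that $L$ is almost Hilbertian too. Part (1) now follows from Corollary \ref{cor:c0}.

For Part (2), let $(e_n)$ be the unit vector basis of $Y$, and assume that it is contained in a zonoid $Z$ of $X$. Extend the coordinate functionals of $Y$ to elements $x_n^*$ of $B_{X^*}$. Fix $k\in\N$ and take $A$ as in \eqref{eq:Schur} for $L=Z$. As $A$ is finite, there are distinct indices $n_1,m_1,\dots,n_k,m_k$ such that $z_j^*:=x_{n_j}^*-x_{m_j}^*$ satisfies $p_A(z_j^*)\le1/k$ for all $j\le k$. For any signs $\sigma_j$, the functional $\sum_j\sigma_jz_j^*$ has norm at most $2k$, and its restriction to $Y$ has norm $(2k)^{1/p'}$. Thus \eqref{eq:Schur} yields
\begin{equation}\label{eq:upper}
p_Z\Big(\sum_{j=1}^k\sigma_jz_j^*\Big)\le3+(2\norm Z+1)(2k)^{1/p'}.
\end{equation}
On the other hand, \eqref{eq:support} gives $\E\abs{Sz_j^*}=p_Z(z_j^*)\ge z_j^*(e_{n_j})=1$. By the inequalities of Khintchine and Cauchy--Schwarz, the average of the left side of \eqref{eq:upper} over all signs is at least
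\[
\frac1{\sqrt2}\,\E\Big(\sum_{j=1}^k\abs{Sz_j^*}^2\Big)^{1/2}\ge\frac1{\sqrt{2k}}\sum_{j=1}^k\E\abs{Sz_j^*}\ge\sqrt{k/2}.
\]
Since $p'>2$, this contradicts \eqref{eq:upper} for large $k$. Lemma \ref{lem:range} completes the proof.
\end{proof}

\end{document}
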